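# Whitehead products from the Leibniz rule: a short proof and a correction of Mukai's table

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukai tabulated the orders of the Whitehead products $[\iota_n,\alpha]$ for generators $\alpha$ of the 2-primary stable stems through dimension 27. We derive the table from one multiplicative spectral sequence, without his case-by-case unstable calculations. Six entries of the published table are false, and two rows need two further exceptional values of $n$. We prove the corrected values and all the other entries.

## 1. The theorem

Everything is localized at 2. We write $\pi_k$ for the stable $k$-stem and use Toda's names, with $\mu_3=\mu_{3,*}$ and $\zeta_3=\zeta_{3,*}$. The generators of the image of $J$ are
$$\beta_3,\dots,\beta_{14}=\sigma,\ \eta\sigma,\ \eta^2\sigma,\ \zeta,\ \rho,\ \eta\rho,\ \eta^2\rho,\ \bar\zeta,\ \bar\rho,\ \eta\bar\rho,\ \eta^2\bar\rho,\ \zeta_3,$$
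and $k_j$ is the stem of $\beta_j$.

**Theorem.** Let $\alpha\in\pi_k$ and $n\ge k+2$. The order of $[\iota_n,\alpha]$ is given by Table 1, whose columns are indexed by $n$ mod 8, with these exceptions:

* $[\iota_6,\eta]=[\iota_5,\eta^2]=[\iota_{11},\sigma]=0$, and $[\iota_{12},\nu]$ has order 4;
* $[\iota_n,\bar\nu]=[\iota_n,\eta\sigma]=0$ for $n=10$ and $n=26$.

**Table 1.**

| α | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $\eta,\bar\nu,\mu,\bar\mu,\mu_3$ |2|2|2|1|2|2|2|1|
| $\eta^2,\eta\mu,\eta\bar\mu,\eta\mu_3$ |2|2|1|1|2|2|1|1|
| $\nu$ |8|2|4|2|8|X|4|1|
| $\nu^2$ |2|2|2|X|1|1|2|1|
| $\nu^3$ |2|X|1|1|1|1|1|1|
| $\sigma$ |16|2|16|2|16|2|16|Y|
| $\eta\sigma$ |2|2|2|1|2|2|Y|1|
| $\eta^2\sigma$ |2|X|1|1|2|Y|1|1|
| $\varepsilon$ |2|2|1|1|2|2|2|1|
| $\eta\varepsilon$ |2|1|1|1|2|Y|1|1|
| $\zeta,\bar\zeta,\zeta_3$ |8|1|4|Y|8|1|4|1|
| $\rho$ |32|2|32|**1**|32|2|32|Y|
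| $\bar\rho$ |16|2|16|**1**|16|2|16|Y|
| $\eta\rho,\eta\bar\rho$ |2|2|**1**|1|2|2|Y|1|
| $\eta^2\rho,\eta^2\bar\rho$ |2|**1**|1|1|2|Y|1|1|
| $\sigma^2$ |$2_0$|$2_1,1_9$|2|$2_3,1_{11}$|2|2|2|$1_{15}$|
| $\kappa$ |2|2|2|2|2|2|2|1|
| $\eta\kappa$ |2|1|1|1|2|2|1|1|
| $\eta^*$ |2|2|2|1|2|2|$2_{14}$|1|
| $\eta\eta^*$ |2|2|1|1|2|$2_{13}$|1|1|
| $\nu\kappa$ |2|1|2|2|2|1|1|1|
| $\nu^*$ |8|2|4|2|≥4|–|4|1|
| $\bar\sigma$ |2|2|2|2|–|$1_5$|$1_6$|1|
| $\bar\kappa$ |8|2|≥4|2|4|2|4|1|
| $\sigma^3$ |$1_8$|$1_9$|2|$1_{11}$|1|1|2|1|
| $\eta\bar\kappa$ |2|2|2|1|2|2|1|1|
| $\eta^2\bar\kappa$ |2|2|1|1|2|1|1|1|
| $\nu\bar\sigma$ |2|–|–|$1_3$|1|1|1|1|
| $\eta^*\sigma$ |2|2|1|1|2|2|$1_6$|1|
| $\nu\bar\kappa$ |≥4|–|4|2|4|1|4|1|
| $\eta\eta^*\sigma$ |2|1|1|1|2|$1_5$|1|1|
| $\nu^2\bar\kappa$ |–|1|2|1|1|1|2|1|

As in [Mu], a dash makes no claim. A subscript $c$ restricts the claim to $n\equiv c$ mod 16.

In column $r$, X means 1 if $n+8-r$ is a power of 2, and 2 otherwise.

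In the row of $\beta_j$, put $N=n+k_j+2$. Then Y means 1 if $2^{j+1}\nmid N$, and 2 if $2^{j+1}\mid N$ and $N>2^{j+1}$. For $\eta\varepsilon$, read Y as for $\eta^2\sigma$.

### Previous results

The table is the Main Theorem of Mukai [Mu], and I know of no other proof of it. Mukai computes attaching maps in stunted projective spaces with up to eight cells and composes them with $\alpha$ using Toda brackets. He then chases the EHP sequence down as many as seven spheres, case by case.

He imports the low rows from Golasiński–Mukai [GM] and nine desuspension formulas from Nomura [N]. For the periodic rows he refers to work of Mahowald, Feder–Gitler–Lam [FGL] and Barratt–Jones–Mahowald [BJM].

### What is new

1. **A simpler proof.** The Leibniz rule, three shift operators and one duality pairing replace the higher attaching-map calculations and all the EHP chases. We also prove the imported results that the table needs, apart from the vanishing statements listed in (I5) below.
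2. **A correction.** The published theorem is false as printed. It gives 2 for the six bold entries (two of the bold rows each stand for two elements), and it omits the exceptions $n=10,26$. The case $n=10$ is already visible in Toda's book. The bold values are those one expects from Mahowald's $J$-homology calculation [M3].

The entry for $\nu\bar\sigma$ in column 0 was conditional in [Mu]. It is unconditional here because Miyauchi and Mukai [MM] have proved the required bracket.

The use of projective spaces for this problem goes back to James, Toda and Mahowald [M1]. The idea of propagating differentials multiplicatively is borrowed from equivariant and real motivic calculations such as [DI].

## 2. Quoted results

Let $P_a^b$ be the stunted projective spectrum with cells in dimensions $a,\dots,b$, and put $P_a=P_a^\infty$. Write $\alpha[n]$ for $\alpha$ on the $n$-cell. Let $L$ be the sign representation of $C_2$, or its line bundle. Let $M=S^0\cup_2e^1$, with inclusion $i$ and projection $p$.

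**(I1) Stable stems** [T, MT, MMO, O]. The nonzero groups for $1\le k\le29$ have the following bases. Orders other than 2 are in parentheses.

> 1: $\eta$; 2: $\eta^2$; 3: $\nu\,(8)$; 6: $\nu^2$; 7: $\sigma\,(16)$; 8: $\bar\nu,\varepsilon$; 9: $\nu^3,\eta\varepsilon,\mu$; 10: $\eta\mu$; 11: $\zeta\,(8)$; 14: $\sigma^2,\kappa$; 15: $\rho\,(32),\eta\kappa$; 16: $\eta^*,\eta\rho$; 17: $\eta\eta^*,\nu\kappa,\eta^2\rho,\bar\mu$; 18: $\nu^*(8),\eta\bar\mu$; 19: $\bar\zeta\,(8),\bar\sigma$; 20: $\bar\kappa\,(8)$; 21: $\eta\bar\kappa,\sigma^3$; 22: $\eta^2\bar\kappa,\nu\bar\sigma$; 23: $\bar\rho\,(16),\nu\bar\kappa\,(8),\eta^*\sigma$; 24: $\eta\bar\rho,\eta\eta^*\sigma$; 25: $\eta^2\bar\rho,\mu_3$; 26: $\eta\mu_3,\nu^2\bar\kappa$; 27: $\zeta_3\,(8)$; 28: $\varepsilon\bar\kappa$.

We have
$$\eta\sigma=\bar\nu+\varepsilon,\quad \eta\bar\nu=\nu^3,\quad \nu\nu^*=\sigma^3,\quad \nu^2\kappa=4\bar\kappa,\quad \varepsilon\kappa=\eta^2\bar\kappa,\quad \varepsilon\eta^*=\eta\eta^*\sigma,\quad \sigma\bar\sigma=0.$$
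Multiplication by $\eta^2$ sends $\eta,\mu,\eta^*,\bar\mu,\mu_3$ to $4\nu,4\zeta,4\nu^*,4\bar\zeta,4\zeta_3$. Products of generators with $\eta$ or $\nu$ vanish unless these names and relations say otherwise.

We use the following brackets.

* $\langle\eta,2,\alpha\rangle$ contains $2\nu,\varepsilon,\mu,\eta^*,0,\bar\mu,\mu_3$ for $\alpha=\eta,\nu^2,8\sigma,\sigma^2,\kappa,16\rho,8\bar\rho$ respectively.
* $\langle2,\eta,\alpha\rangle$ contains $\zeta,\bar\zeta,\zeta_3,\nu\kappa,\nu^2\bar\kappa$ for $\alpha=\eta^2\sigma,\eta^2\rho,\eta^2\bar\rho,\eta\kappa,\eta\eta^*\sigma$ respectively. The last is from [HM].
* $\langle\eta,\nu,\eta\rangle=\nu^2$, and $\langle\nu,\eta,\bar\sigma\rangle=\eta\eta^*\sigma$ [MM].

The elements $\zeta,\kappa,\bar\zeta,\bar\sigma,\bar\kappa$ are defined on $S^7$.

**(I2) The metastable EHP sequence** [Mi, C, K]. For $x\in\pi_m$ with $m>0$, the difference of $C_2$-maps $(x\wedge x)\Delta-x$ is the equivariant transfer of a unique class $H(x)\in\pi_mP_0$. This stable Hopf invariant is additive, and $H(\eta x)=\eta H(x)$.

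Let $H_n(x)$ be its image in $\pi_mP_n$. Then $H_n(x)=0$ if $x$ desuspends to $S^n$. For $n\ge k+2$, we have $[\iota_n,\alpha]=0$ if and only if $\alpha[n]\in\operatorname{im}H_n$.

**(I3) K-theory** [A1, A2, F]. Let $\phi(d)$ count the integers in $[1,d]$ congruent to $0,1,2,4$ mod 8.

* $\widetilde{KO}(P_1^d)=\mathbb Z/2^{\phi(d)}$, generated by $L-1$, with $\psi^3=1$. For $4\nmid c$, the group $\widetilde{KO}(P_c^d)$ is its subgroup of order $2^{\phi(d)-\phi(c-1)}$.
* For $d\equiv6$ mod 8, complexification is an isomorphism on $\widetilde{KO}(P_1^d)$, and $\widetilde{KO}{}^1(P_1^d)=0$.
* In the $KO$-homology of the cone on $\beta_j$, the operation $\psi^3-1$ takes a top-cell class to a generator on the bottom cell.

**(I4) Adams spectral sequence.** Write $\operatorname{Ext}^s(X)$ for the Adams $E_2$-term. "Filtration" always means Adams filtration.

* We use the chart of the sphere through stem 34 [BR, Ch. 11]. There $h_2h_5$ supports a differential and $h_0h_2h_5$ survives. We also use $d_2h_i=h_0h_{i-1}^2$.
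* In stem $2^i+2$ with $i\ge5$, the classes of filtration at most 3 are $h_2h_i$ and $h_0h_2h_i$. For $i\ge6$, $h_0^2h_2h_{i-1}^2\ne0$ [L].
* The module generators of $\operatorname{Ext}^{\le3}(P_1)$ are as follows [L]: $\hat h_i$ in filtration 0 and stem $2^i-1$; $\hat c_i$ in filtration 2 and stem $11\cdot2^i-3$, carried by the $(3\cdot2^i-1)$-skeleton; and classes in filtration 3 and stems $2^ic-4$, with $c\in\{18,20,21,22,24,25,35,37,65,73\}$.
* The maps $S^{-1}\to P_{-r}^{-1}\to P_{-r}$ induce $\operatorname{Ext}(S^{-1})\cong\lim_r\operatorname{Ext}(P_{-r})$ [LDMA].

**(I5) Whitehead products.** We quote Toda's four exceptions in the first bullet of the Theorem [T], and Mahowald's theorem that $[\iota_{2^i-3},\nu]=0$ for $i\ge3$ [M2]. Mukai quotes these too. No other Whitehead product is taken from the literature.

## 3. One spectral sequence

Define ideals of $\pi_*$ by
$$Z_n^r=\{\alpha:\alpha\text{ lifts from the top cell to }P_{n-r}^n\},\qquad B_n^r=\{\alpha:\alpha[n]=0\text{ in }\pi_*P_n^{n+r}\},$$
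and put $B_n=\bigcup_rB_n^r$. These are the cycles and boundaries of the spectral sequence of the cell filtration. Column $n$ of $E_{r+1}$ is $Z_n^r/B_n^r$. The differential $d_r$ goes from stem $k$, column $n$, to stem $k+r-1$, column $n-r$.

For $n>0$ put $V_n=\{\alpha:\alpha[n]\in\operatorname{im}H_n\}$. By (I2), our task is to compute $V_n$. Since $H_n$ factors through $\pi_*P_0$,
$$B_n\subset V_n\subset Z_n^n.\tag{1}$$
So $[\iota_n,\alpha]$ vanishes if $\alpha[n]$ is hit, and is nonzero if $\alpha[n]$ supports a differential of length at most $n$. Every differential used for nonvanishing in Sections 4 and 7 has length at most $k+2\le n$.

**Lemma 1.**

**(a) Products.** The spectral sequence satisfies the Leibniz rule for $\alpha[n]\cdot\beta[m]=\alpha\beta[n+m+1]$.

**(b) Periodicity.** $Z_n^r$ and $B_n^r$ depend only on $n$ mod $2^{\phi(r)}$. For $(q,h)=(2,\eta),(4,\nu),(8,\sigma)$, if $d_q\alpha[n]=0$ then $d_q\alpha[n+q]=h\alpha[n]$.

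**(c) Pairing.** $Z_{-1}^r=\pi_*$ and $B_0^r=0$. If $n+m\equiv7$ mod 8, then $Z_n^7\cdot B_m^7=0$.

**(d) Shifts.** The classes $\eta[-2]$, $\nu[-3]$, $\sigma[-5]$ and $\sigma^2[-8]$ are permanent cycles. Hence the shifts
$$\alpha[n]\mapsto\eta\alpha[n-1],\qquad \alpha[n]\mapsto\nu\alpha[n-2],\qquad \alpha[n]\mapsto\sigma\alpha[n-4]$$
commute with differentials. Moreover, if $n\ge4$ and $H_n(x)=\alpha[n]$, then
$$H_{n-1}(2x)=\eta\alpha[n-1],\qquad H_{n-2}(\eta x)=\nu\alpha[n-2].$$

**(e)** An element of positive stem that desuspends to $S^7$ lies in $B_7^7$.

**(f)** $\ker\eta\subset Z_5^5$ and $B_2^5\subset(\eta,2\nu)$.

**(g)** If $n$ is even, $r\ge1$, $\alpha\in Z_n^r$ and $\eta\alpha=0$, then $\langle\eta,2,\alpha\rangle$ meets $Z_{n-2}^{r-1}$.

*Proof.* (a) By Atiyah duality, $\Sigma^{-n}P_{n-r}^n$ is the spectrum of sections of $S^{(n+1)(L-1)}$ over $\mathbb RP^r$. Fibrewise smash product gives the multiplication. This is the multiplicative Tate spectral sequence of the sphere [GrM].

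(b) The bundle $2^{\phi(r)}(L-1)$ is trivial over $\mathbb RP^r$. The class $1[q-1]$ is a unit in $E_q$, and $Sq^q$ shows that its differential is $h[-1]$. Apply (a).

(c) The bottom cell of $P_0^r=\Sigma^\infty\mathbb RP^r_+$ splits off. Dually, so does the top cell of $P_{-1-r}^{-1}$. Then $Z_n^7B_m^7\subset B_{n+m+1}^7=B_0^7=0$.

(d) A stable $C_2$-map $S^{c+wL}\to S^0$ with underlying class $\alpha$ makes $\alpha[-w-1]$ a permanent cycle. Give $\mathbb C,\mathbb H,\mathbb O$ the involutions fixing $\mathbb R,\mathbb C,\mathbb H$. The Hopf maps become $C_2$-maps $\hat\eta,\hat\nu,\hat\sigma$ with sources $S^L,S^{1+2L},S^{3+4L}$. The square $\sigma\wedge\sigma$ has source $S^{7+7L}$.

On fixed points, $\hat\eta$ is $\pm2$ and $\hat\nu$ is $\eta$. A stable $C_2$-map $S^c\to S^{qL}$ is determined by its fixed points when $q>c$. Passing to homotopy orbits, the composites
$$P_0\to P_n\xrightarrow{\hat\eta}P_{n-1},\qquad \Sigma P_0\to\Sigma P_n\xrightarrow{\hat\nu}P_{n-2}$$
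are therefore $\pm2$ and $\eta$ times the projections. Apply them to $H(x)$.

(e) Here $H(x)$ comes from $P_0^6$. Its ordinary transfer is $-x$, because the diagonal of $S^m$ is null. The cofibre of the transfer $P_0^6\to S^0$ is $\Sigma P_{-1}^6$, so $x\in B_{-1}^7=B_7^7$.

(f) The circle transfer $\Sigma\mathbb CP^2\to P_0^5$ has degree one on the top cell. The projection $P_2^7\to\mathbb CP^3=S^2\cup_\eta e^4\cup_{2\nu}e^6$ has degree one on the bottom cell.

(g) Apply $\hat\eta$ to a lift of $\alpha$. On the top two cells the result is $(\bar\eta\tilde\alpha,\eta\alpha)\in\pi_*(S^{n-2}\vee S^{n-1})$, where $\bar\eta$ extends $\eta$ over $M$ and $\tilde\alpha$ lifts $\alpha$ to $M$. Its second component is zero and its first lies in the bracket. ∎

## 4. The first four differentials

The differential $d_1$ is multiplication by 2 from even to odd columns. So each entry of Table 1 asks about one element: the generator if $n$ is odd, and its multiple of order 2 if $n$ is even. This already gives the entries "≥4".

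By Lemma 1(b),(c), $d_2$ is zero on columns $2,3$ mod 4 and is multiplication by $\eta$ on columns $0,1$. Columns $0,1,2,3$ of $E_3$ are therefore
$$\ker2\cap\ker\eta,\qquad \{\alpha:\eta\alpha\in2\pi_*\}/2\pi_*,\qquad \ker2/\eta\ker2,\qquad \pi_*/(2,\eta).$$

We have $P_1^7=P_1^6\vee S^7$, and the identity of $P_1^6$ has order 8 [T2]. Together with Lemma 1(d),(g), this gives
$$8\sigma,16\rho,8\bar\rho,\sigma^2\in Z_0^7,\qquad \mu,\bar\mu,\mu_3\in Z_6^6.\tag{2}$$
In the same way, one of $\eta^*$ and $\eta^*+\eta\rho$ is a permanent cycle in column $-10$.

**The differential $d_3$.** It is 4-periodic. The cell structure makes it $\langle\eta,2,-\rangle$ on column 2 and $\langle2,\eta,-\rangle$ on column 0. By (I1) and linearity, it acts as follows:
$$\begin{aligned}\text{column 2:}&\quad \nu^2,\ 8\sigma,\ \sigma^2,\ 16\rho,\ \sigma^3,\ 8\bar\rho,\ \nu^2\bar\kappa\ \mapsto\ \varepsilon,\ \mu,\ \eta^*,\ \bar\mu,\ \eta^*\sigma,\ \mu_3,\ \varepsilon\bar\kappa;\\ \text{column 0:}&\quad \eta^2\sigma,\ \eta\kappa,\ \eta^2\rho,\ \eta\eta^*\sigma,\ \eta^2\bar\rho\ \mapsto\ \zeta,\ \nu\kappa,\ \bar\zeta,\ \nu^2\bar\kappa,\ \zeta_3.\end{aligned}$$

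The other basis elements are cycles, for these reasons.

* The only possible target for $\bar\sigma$ in columns 0 and 2 is $\sigma^3$. An attaching map times $\bar\sigma$ has filtration at least 4. But $\sigma^3$ on the bottom of three cells has filtration 3, since $\operatorname{Ext}^{\le2}(S^0)$ vanishes in stems 20–22.
* In column 2, the rest are multiples of $\eta,\kappa,\mu,\bar\mu,\mu_3,\eta^*$, covered by (I1) and the cycles just found, and $\varepsilon$, which has no target.
* In column 0, the rest are multiples of $\sigma^2$, $4$ or $\nu$. Use (2), and the fact that 4 and $\nu$ annihilate $\pi_2M$.
* Column 3 consists of cycles by Lemma 1(c). In column 1, each generator is annihilated by $\eta$ or is the $\eta$-shift of a cycle. Use Lemma 1(d),(f).

**The differential $d_4$.** It vanishes on columns 4 and 7 by Lemma 1(c).

On column 6, Lemma 1(f) leaves only the targets $\eta,\eta\sigma,\eta\rho,\eta\bar\kappa,\eta\bar\rho$. Only the last has a possible source, namely $\eta\bar\kappa$, which is a cycle because $\eta$ is. So $d_4$ vanishes on column 6, and then on column 5 by Lemma 1(d),(f).

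By Lemma 1(b), $d_4$ is multiplication by $\nu$ on columns $0,1,2,3$ mod 8.

Two periodic families remain.

* An **A-class** is a class $\alpha[n]$ with $n+k\equiv3$ mod 4, where either $k\equiv1,2$ mod 8 and $\alpha$ is nonzero in $\pi_kKO$, or $k\equiv3$ mod 4 and $\alpha$ has order 2 and real $e$-invariant $1/2$.
* A **J-class** is a class $\beta_j[n]$ with $n+k_j\equiv2$ mod 4.

Stem 27 of $E_4$ contains only these. Table 2 gives a basis of $E_5$ through stem 26. By (1), every entry of Table 1 that concerns a class no longer present is now proved.

**Table 2.** The page $E_5$, by stem and column.

| | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
|0| | | | | | | |1|
|1| | |A| | | |A| |
|2| |A| | | |A| | |
|3|A| | | |A|$\nu$| | |
|6| | | |$\nu^2$|$\nu^2$| | | |
|7|A| | |J|A| | |J|
|8| | |$\varepsilon$, J| | | |$\varepsilon$, J| |
|9|$\nu^3$|$\nu^3$, J|A| | |J|A| |
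|10| |A| | | |A| | |
|11|A| | |J|A| | |J|
|14|$\sigma^2$|$\sigma^2$| |$\sigma^2$|$\sigma^2$|$\sigma^2$|$\kappa$|$\sigma^2,\kappa$|
|15|A|$\eta\kappa$| |J|A|$\eta\kappa$| |J|
|16| | |$\eta^*$, J| | | |$\eta^*$, J| |
|17| |$\eta\eta^*$, J|A|$\nu\kappa$|$\nu\kappa$|$\eta\eta^*$, J|A| |
|18|$4\nu^*$|A| | |$4\nu^*$|$\nu^*$, A| |$\nu^*$|
|19|A| | |J|$\bar\sigma$, A|$\bar\sigma$|$\bar\sigma$|$\bar\sigma$, J|
|20| | |$4\bar\kappa$| | | | |$\bar\kappa$|
|21|$\sigma^3$|$\sigma^3$|$\eta\bar\kappa$|$\sigma^3$|$\sigma^3$| |$\eta\bar\kappa$| |
|22|$\nu\bar\sigma$|$\eta^2\bar\kappa,\nu\bar\sigma$|$\nu\bar\sigma$|$\nu\bar\sigma$| |$\eta^2\bar\kappa$| | |
|23|$4\nu\bar\kappa$, A|$\nu\bar\kappa$|$\eta^*\sigma$|J|A|$\nu\bar\kappa$|$\eta^*\sigma$|J|
|24| |$\eta\eta^*\sigma$|J| | |$\eta\eta^*\sigma$|J| |
|25| |J|A| | |J|A| |
|26|$\nu^2\bar\kappa$|A| |$\nu^2\bar\kappa$|$\nu^2\bar\kappa$|A| | |

## 5. The periodic classes

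Let $N$ be a positive multiple of 4, with 2-adic valuation $v$. For $4\nmid c$, duality and the Thom isomorphism for $NL$ give
$$KO_{N-1}(P_{N-1-d}^{N-1-c})\cong\widetilde{KO}(P_c^d),\qquad\text{with }\psi^3=3^{N/2}\text{ on the left}.\tag{3}$$
Indeed, the cannibalistic class of $4L$ is $5+4L$, which acts as 1 on multiples of $L-1$. The valuation of $3^{N/2}-1$ is $v+1$.

**Proposition 2.** Let $\alpha[n]$ be an A-class and put $N=n+k+1$. If $\alpha\in Z_n^r$ with $r\ge1$, then $\phi(k+r)-\phi(k-1)\le v+1$.

*Proof.* A lift of $\alpha$ has a $\psi^3$-invariant Hurewicz image in the cyclic group $\widetilde{KO}(P_k^{k+r})$ of (3). By the definition of an A-class, this image is nonzero on the top cell, or on the top two cells if $k\equiv3$ mod 4. It is therefore a generator. ∎

Take $r=n\ge k+2$. Eight consecutive integers contribute 4 to $\phi$, and the inequality holds only for $(k,n)=(1,6),(2,5),(3,12)$. These are three of Toda's exceptions, so all A-class entries are proved.

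Letting $r$ grow shows that no A-class is a boundary. Taking $r=7$ gives
$$\eta\notin Z_2^7,\qquad\eta^2\notin Z_1^7.\tag{4}$$

For J-classes put $n_j=N-2-k_j$.

**Proposition 3.** We have $\beta_j\in B_{n_j}$ if $3\le v\le j\le14$, and also if $v=2$ and $6\le j\le14$.

*Proof.* If $v\ge3$, the bundle $N(L-1)$ over $\mathbb RP^{k_v+1}$ is pulled back from a generator of $\widetilde{KO}(S^{k_v+1})$. Hence $1[N-1]$ hits $\beta_v[n_v]$; this is the classical vector-field differential. If $v=2$, then $\beta_6=\zeta\in B_{n_6}$ by Lemma 1(e).

It remains to pass from $j$ to $j+1$. If $k_j\equiv7,0$ mod 8, use the $\eta$-shift. Otherwise put $n=n_j$ and $r=k_{j+1}-k_j\in\{2,4\}$. Since $\beta_j$ is a boundary, it lifts to a class $g\in\pi_*P_{n-r+1}^n$ that dies in $P_{n-r+1}$. Then $\hat\eta g$ dies in $P_{n-r}$.

If $r=2$, then $P_{n-1}^n$ is a wedge of spheres. Since $\beta_{j+1}\in\langle2,\eta,\beta_j\rangle$, we get $\hat\eta g=(\beta_{j+1}+\eta y)[n-2]$ for some $y$. As $\eta\in B_{n-2}$, this case is done.

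If $r=4$, relabel the cells by a multiple of 4 so that $n=7$. Write $g=(y,g',\beta_j)$ in $P_4^7=S^4\vee P_5^6\vee S^7$. Then
$$\hat\eta g=\eta y[3]+fg'+e\beta_j,$$
where $f:P_5^6\to P_3^5$ and $e:S^7\to P_3^6$ are restrictions of $\hat\eta$. The first term is a boundary.

The map $e$ is dual to a map $\ell:P_1^4\to S^0$ that is $\eta$ on the bottom cell, so $\ell^*1$ generates $\widetilde{KO}(P_1^4)$. Write $\beta_j=J(b)$. Then $\beta_j\ell=J(b\cdot\ell^*1)$, and $b\cdot\ell^*1$ is the class of $(L-1)\otimes\mathbb H$ in $\widetilde{KSp}(P_1^4)=\mathbb Z/2$. This class is nonzero because $w_4(4L)\ne0$. It therefore comes from a generator on the top cell, and $e\beta_j=\beta_{j+1}[3]$.

Finally, $fg'=0$. For $k_j=11$ this holds because $\pi_{13}M=0$. For $k_j=19$, the group $\pi_{21}M$ is generated by $i\nu\nu^*$, $\tilde\kappa\nu^2$ and $i\eta\bar\kappa$, where $p\tilde\kappa=\kappa$. The map $f$ sends the 5-cell into the 4-skeleton, and $\pi_4=\pi_5=0$, so $\nu f$ is a multiple of $i\nu^2p$. Thus $f$ sends the first generator to zero and the second to a multiple of $4\nu\bar\kappa[3]=0$. The third cannot occur in $g'$: projecting $\hat\eta g$ to $P_4$ would make $\eta^2\bar\kappa[4]$ a boundary, whereas it supports $d_2$. ∎

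This proves the vanishing half of Y and the entries for $\zeta,\bar\zeta,\zeta_3$ in column 7. With $v=2$ it also proves **the six corrected entries**.

The other half of Y is the result that [Mu] takes from [BJM]. Here is a direct proof.

**Proposition 4.** If $v>j$ and $\beta_j\in V_{n_j}$, then $N=2^{j+1}$.

*Proof.* Put $N=2m$ and $n=n_j$. By (1), some $z\in\pi_{N-2}P_1^{N-2}$ projects to $\beta_j[n]$ in $P_n^{N-2}$. Let $C$ be the cone on $z$. By (3) and (I3),
$$G=K_{N-1}(P_1^{N-2})\cong KO_{N-1}(P_1^{N-2})\cong\mathbb Z/2^{m-1}.$$
Both $KO_{N-2}$ and $MU_{N-2}$ of $P_1^{N-2}$ vanish, so the top cell of $C$ carries classes in both theories. Choose one, $y\in MU_{N-1}C$, with image $y_K$ in $K$-theory. For odd $\ell$ put $c(\ell)=(\psi^\ell-1)y_K\in G$. We compute $c$ in two ways.

First, the effect of $\psi^\ell$ on the complex orientation gives
$$c(\ell)=\sum_{|I|\ge1}b^I(\ell)\,(s_Iy)_K,\qquad b_i(\ell)=\frac{(\ell-1)\cdots(\ell-i)}{(i+1)!}.$$
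Here the $s_I$ are the Landweber–Novikov operations, of degree $2|I|$, and $b^I$ is the corresponding monomial in the $b_i$. The class $s_Iy$ comes from $P_1^{N-2|I|}$, whose odd $K$-homology has order $2^{m-|I|}$. So $(s_Iy)_K\in2^{|I|-1}G$. Since $2^ib_i\in\mathbb Z_{(2)}[\ell]$, the function $2c(\ell)$ agrees mod $2^m$ with a polynomial in $\mathbb Z_{(2)}[\ell]$.

Second, $y_K$ is the complexification of a real class, so $c(-1)=0$. Project to $KO_{N-1}(P_n^{N-2})=\mathbb Z/2^{j+1}$. There $\psi^3=1$, and the generator on the bottom cell maps to $2^j$. By (I3), $c(3)$ is an odd multiple of $2^j$. The cocycle identity gives $c(\ell)=c(3)(\ell^m-1)/(3^m-1)$ for $\ell=\pm3^a$, and hence for all odd $\ell$ by 2-adic continuity.

Thus $2^{j-v}(\ell^m-1)$ agrees mod $2^m$ with an integral polynomial on the odd integers. For $1\le i\le m/2$, take the divided difference at $1,3,\dots,2i+1$. Its denominator $2^ii!$ has valuation less than $m$. Therefore $2^{v-j}$ divides the divided difference of $\ell^m$, which is
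$$D_i=\sum_{e\ge i}\binom me2^{e-i}S(e,i),$$
with $S(e,i)$ the Stirling numbers of the second kind.

If $m$ is not a power of 2, then $D_i$ is odd for $i=2^{v-1}$, a contradiction. So $m$ is a power of 2. Then $D_{m/2}\equiv2$ mod 4, which forces $v=j+1$. ∎

## 6. The classes detected by $h_2^3$

**Proposition 5.** Let $n\equiv1$ mod 8 be positive, and let $\alpha$ be $\nu^3$ or $\eta^2\sigma$.

(a) $\alpha[n]\in\pi_*P_n$ is nonzero and has filtration exactly 3.

(b) If $n+7$ is not a power of 2, then $\alpha\notin V_n$.

(c) If $n\equiv1$ mod 16, then $\alpha\notin Z_n^{15}$.

*Proof.* We first show that
$$\operatorname{Ext}^{\le2}(P_{n+1})=0\quad\text{in stem }n+10.\tag{5}$$
Filter by cells and label them as if $n=1$. The classes to consider are
$$h_0^s[11],\quad h_1[10],\quad h_1^2[9],\quad h_0^sh_2[8],\quad h_2^2[5],\quad h_0^sh_3[4],\quad h_1h_3[3].$$
The algebraic $d_1$, together with $h_3[5]\mapsto h_1h_3[3]$, $1[11]\mapsto h_2[7]$ and $h_2[9]\mapsto h_2^2[5]$, removes all but $h_1[10]$ and $h_1^2[9]$. These are the algebraic forms of the differentials in Section 4.

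If $h_1[10]$ lifted to $\operatorname{Ext}(P_3^{10})$, the boundary of $\eta[10]$ in $\pi_{10}P_3^9$ would have filtration above 2. That boundary is nonzero by (4). But the only candidates of such filtration are $h_0$-multiples on odd cells, which vanish. The same argument applies to $h_1^2[9]$, using $P_2^8$ and filtration above 3. This proves (5).

By (5), $h_2^3[n]$ is nonzero in $\operatorname{Ext}(P_n)$ and is not hit by an Adams differential. This proves (a).

For (b), the stem $n+9$ is 2 mod 8 but not of the form $2^a+2$. The list in (I4) shows that $\operatorname{Ext}^{\le2}(P_1)$ vanishes in this stem, and that $\operatorname{Ext}^3(P_1)$ is spanned there by products $\hat h_iw$ and $\hat c_ih_l$.

These products map to zero in $P_n$. For the first, $2^i-1\ge n$ would force $w$ to have stem 3 and $n+7=2^i$. For the second, $3\cdot2^i-1\ge n$ would force $n=1$. By (a), $\alpha[n]$ does not lift to $P_1$. This proves (b).

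For (c), the Steenrod module $H^*P_{n-15}^n$ is a suspension of $H^*P_2^{17}$. A lift of $\alpha$ would give a nonzero class in $\operatorname{Ext}^s(P_2^{17})$ in stem 26, with $s\le3$, equal to $h_2^3$ on the top cell if $s=3$. This class lifts to $P_1^{17}$, because $\operatorname{Ext}^{\le4}(S^0)$ vanishes in stem 24. Its image in $\operatorname{Ext}^s(P_1)$ is nonzero by (5). This contradicts the calculation just made, with $n=17$. ∎

## 7. Reading off the remaining differentials

Possible sources and targets are read from Table 2. Recall that A-classes are never targets. Columns are taken mod 8 unless stated otherwise.

**Step 1: desuspension.** By Lemma 1(e), $\kappa,\bar\zeta,\bar\sigma,\bar\kappa\in B_7^7$. The two classes in stem 19 have only two possible sources, $16\rho[4]$ and $\sigma^2[5]$. Hence $\sigma^2\notin Z_5^7$.

The class $\kappa[6]$ has no target before $d_7$, so it and its shift $\eta\kappa[5]$ survive to $E_7$. The only source left for $\bar\kappa$ gives
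$$d_7\kappa[6]=\bar\kappa[-1].$$
Shifting gives $\eta\bar\kappa\in B_6$, then $\eta^2\bar\kappa,\nu\bar\kappa\in B_5$, and $\nu^2\bar\kappa\in B_3$. It also gives $d_7\nu\kappa[4]=\nu\bar\kappa[-3]$. This target has no earlier source, so $\nu\kappa\notin Z_4^7$.

**Step 2: $\sigma^2$ in column 4.** A lift of $\sigma^2$ to $P_7^{12}$ would have filtration at most 2. Filtration 2 is impossible because $h_0h_3^2\ne0$. The only candidate of lower filtration is $h_4[11]$, which has nonzero algebraic boundary $h_2h_4[7]$. Hence
$$d_5\sigma^2[12]=\nu^*[7]\ne0.$$

**Step 3: $\eta$ and $\eta^2$.** None of $\sigma[3]$, $\eta\sigma[2]$, $\bar\nu[2]$ is a boundary, since their $\eta$-shifts to column 1 are not, by Proposition 5(a). So (4) forces, in turn,
$$d_6\eta[10]=\nu^2[4],\qquad d_7\eta^2[9]=\varepsilon[2].\tag{6}$$
Thus $\nu^2,\nu^2\bar\kappa\in B_4^7$, $\varepsilon\in B_2^7$ and $\eta\varepsilon\in B_1^7$.

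**Step 4: the pairing.** We apply Lemma 1(c) to the single nonzero element
$$4\nu\bar\kappa=\nu^3\cdot\kappa=\nu\kappa\cdot\nu^2=\eta\kappa\cdot\varepsilon=\eta\kappa\cdot\bar\nu.$$
From $\kappa\in B_7^7$, $\nu^2\in B_4^7$ and $\varepsilon\in B_2^7$ we get
$$\nu^3\notin Z_0^7,\qquad \nu\kappa\notin Z_3^7,\qquad \eta\kappa\notin Z_5^7.$$
The only target for $\nu^3[8]$ is $\eta\kappa[1]$, so $\eta\kappa\in B_1^7$. Pairing once more gives $\varepsilon,\bar\nu\notin Z_6^7$.

**Step 5: multiply (6) by $\bar\kappa$.** We get $d_7\eta^2\bar\kappa[9]=\varepsilon\bar\kappa[2]$. The target is not in $B_2^5$, by Lemma 1(f).

Its possible $d_6$-sources are $8\bar\rho[8]$ and $4\nu\bar\kappa[8]$. The first is a $d_6$-cycle by (2), and the second is one because it is the shift of $\eta^2\bar\kappa[9]$. So $\eta^2\bar\kappa\notin Z_1^7$. The shift then gives $\eta\bar\kappa\notin Z_2^7$.

**Step 6: multiply (6) by $\eta^*$.** We have $\eta\rho\in B_6$ by Proposition 3. The permanent cycle in column $-10$ therefore gives $\eta^*\in Z_n^8$ for $n\equiv6$ mod 16. Hence
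$$d_7(4\nu^*[16])=d_7(\eta^2[9]\cdot\eta^*[6])=\eta\eta^*\sigma[9].$$
This target has no earlier source, since column 7 consists of cycles through $d_7$. So $\eta\eta^*\sigma\in B_1$ and $4\nu^*\notin Z_0^7$. The shift gives $\eta\eta^*\notin Z_1^7$ and $\eta^*\notin Z_2^7$.

Since $\nu^2\eta^*=0$, the product $\eta\eta^*[17]=\eta[10]\cdot\eta^*[6]$ is a $d_6$-cycle. It must hit $\eta^*\sigma$, so $\eta^*\sigma\in B_2$.

If $\eta^*[2]$ were a $d_6$-cycle, this last differential would be the $\eta$-shift of a multiple of $\nu\bar\sigma$, hence zero. So $\eta^*[2]$ hits its only earlier target, and $\sigma^3\in B_4$.

Next, Lemma 1(b) and the shift give, mod 16,
$$d_8\eta^*[14]=\eta^*\sigma[6],\qquad d_8\eta\eta^*[13]=\eta\eta^*\sigma[5].$$
The possible earlier sources for the second target are $4\bar\kappa[2]$, $\bar\zeta[3]$ and $4\nu^*[4]$, by $d_5,d_6,d_7$ respectively. The first is a shift of $\kappa[6]$, the second is a boundary by Proposition 3, and the third is a shift of $\eta^*[6]$. None supports the differential in question. So the second displayed differential is nonzero, and hence so is the first.

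**Step 7: three long differentials.** Work mod 16. By Proposition 5(c) and the shifts, each of $\nu[5]$, $\nu^2[3]$ and $\eta\sigma[2]$ supports a differential of length at most 15.

* The only target for $\nu[5]$ is $\sigma^2$. So $\sigma^2\in B_9$.
* The targets for $\nu^2[3]$ are $\eta\kappa$, already hit in Step 4, and $\bar\sigma$. So $\bar\sigma\in B_5$, and by shifting $\nu\bar\sigma\in B_3^{14}$.
* The class $\eta\sigma[2]$ is a $d_7$-cycle, because $\eta\sigma[-6]$ is a permanent cycle. Its later targets are $\nu^*,\bar\sigma,\sigma^3,\nu\bar\sigma$, at lengths $11,12,14,15$. All but $\bar\sigma$ have been hit by shorter differentials. So $\bar\sigma\in B_6$.

**Step 8: $\sigma^2$.** Again work mod 16. Since $d_8(1[7])=\sigma[-1]$, we have $\sigma^2\in B_{15}$, and by shifting $\sigma^2\in B_{11}$. Together with Lemma 1(d) and Step 7, this shows that $\sigma^2[n]$ is a $d_8$-cycle for $n=8,9,11$. Thus
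$$d_8\sigma^2[n+8]=\sigma^3[n]\qquad(n=8,9,11).$$
These targets are nonzero. For $n=8$, use $B_0^7=0$. For $n=9$, the possible earlier sources $\bar\mu[6]$ and $16\rho[0]$ are excluded by (2). For $n=11$ there are none.

**Step 9: $\nu\bar\sigma$ in column 0.** The 8-cell is attached to $P_3^7=P_3^6\vee S^7$ by a map $(e,2)$. Since $\pi_5M=0$, the class $e\nu$ comes from $P_3^4$. Its component on the 4-cell is $\nu^2$, because $Sq^4$ joins the cells 4 and 8. Hence
$$d_5\nu\bar\sigma[8]\in\langle2,\nu^2,\bar\sigma\rangle[3].$$
Apply Toda's Jacobi identity to $2,\eta,\nu,\eta,\bar\sigma$. Since $\pi_5=0$ and $\sigma\bar\sigma=0$, it gives
$$\langle2,\nu^2,\bar\sigma\rangle=\langle2,\eta,\langle\nu,\eta,\bar\sigma\rangle\rangle=\nu^2\bar\kappa.$$
This is nonzero in Table 2, so $\nu\bar\sigma\notin Z_0^5$.

## 8. The entries that depend on powers of 2

Let $n\equiv1$ mod 8. Since $\varepsilon\in B_2^7$ and $\eta\varepsilon\in B_1^7$, the only questions left concern
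$$\nu[n+4],\quad\nu^2[n+2],\quad\nu^3[n],\quad\sigma[n+2],\quad\eta\sigma[n+1].$$

If $n+7$ is not a power of 2, none of these lies in the corresponding $V$, by Proposition 5(b) and Lemma 1(d).

If $n+7=2^i$, then $\nu\in V_{n+4}$ by (I5). In the range of the Theorem, Lemma 1(d) gives $\nu^2\in V_{n+2}$ and $\nu^3\in V_n$. This proves the entries X. Likewise, Toda's $\sigma\in V_{11}$ gives $\eta\sigma\in V_{10}$.

It remains to treat $\sigma$ and $\eta\sigma$ when $i\ge5$.

**Lemma 6.** The homomorphism $H$ lowers filtration by at most one.

*Proof.* Restrict the defining identity of (I2) to the free $C_2$-space $S(rL)$ and dualize. It expresses $\partial H(x)\in\pi_{m-1}P_{-r}^{-1}$ as the difference of two classes, induced by $x$ and by its extended square. Both have filtration at least that of $x$, because the extended square of a map that is zero in mod 2 homology is again zero in mod 2 homology.

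By the last part of (I4), the maps $S^{-1}\to P_{-r}^{-1}$ and $\partial$ identify the limit over $r$ of the Adams spectral sequences of $P_{-r}^{-1}$ with a direct sum. Its summands are the spectral sequences of $S^{-1}$ and of $\Sigma^{-1}P_0$, the latter raised by one filtration. The limits are exact, since all groups involved are finite. So for large $r$, the map $\partial$ raises the filtration of a nonzero $H(x)$ by exactly one. ∎

Suppose $H_{n+1}(x)=\eta\sigma[n+1]$. Then $H_n(2x)=\eta^2\sigma[n]$. By Proposition 5(a) and Lemma 6, $2x$ has filtration at most 4. So $x$ is detected by $h_2h_i$ or $h_0h_2h_i$. For $i\ge6$, both support a nonzero Adams $d_2$, a contradiction.

Similarly, if $H_{n+2}(x)=\sigma[n+2]$, then $4x$ has filtration at most 4 and $x$ is detected by $h_2h_i$. This is impossible for every $i\ge5$.

Finally we show that $\eta\sigma\in V_{26}$. Choose $x_0\in\pi_{32}$ with $H_{29}(x_0)=\nu[29]$, so that $H_{25}(\eta^2x_0)=\nu^3[25]$. By Lemma 6, $\eta^2x_0$ has filtration at most 4, so it is detected by $h_1^3h_5=h_0^2h_2h_5$.

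Let $x\in\pi_{34}$ be detected by $h_0h_2h_5$. Then $2x-\eta^2x_0$ has filtration at least 5. By Lemma 6 and Proposition 5(a), $2H_{25}(x)\ne0$. Since 2 annihilates the bottom cell of $P_{25}$, it follows that $H_{26}(x)\ne0$.

Take the largest $q$ with $H_q(x)\ne0$. Then $H_q(x)=\alpha[q]$ for some $\alpha\in V_q\setminus B_q$ in stem $34-q$. For $q\ge27$, Table 2 offers only $\nu^2[28]$, which is a boundary, and $\sigma[27]$, which we have just excluded. So $q=26$. Since $\varepsilon\in B_{26}$, all of $\pi_8$ lies in $V_{26}$.

This completes the proof of the Theorem. ∎

## References

* [A1] J. F. Adams, Vector fields on spheres, *Ann. of Math.* 75 (1962).
* [A2] J. F. Adams, On the groups J(X), II and IV, *Topology* 3 (1965) and 5 (1966).
* [BJM] M. Barratt, J. Jones, M. Mahowald, The Kervaire invariant and the Hopf invariant, *Lecture Notes in Math.* 1286 (1987).
* [BR] R. Bruner, J. Rognes, *The Adams spectral sequence for topological modular forms*, AMS, 2021.
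* [C] M. Crabb, *Z/2-homotopy theory*, Cambridge, 1980.
* [DI] D. Dugger, D. Isaksen, Low-dimensional Milnor–Witt stems over R, *Ann. K-Theory* 2 (2017).
* [F] M. Fujii, KO-groups of projective spaces, *Osaka J. Math.* 4 (1967).
* [FGL] S. Feder, S. Gitler, K. Y. Lam, Composition properties of projective homotopy classes, *Pacific J. Math.* 68 (1977).
* [GM] M. Golasiński, J. Mukai, Gottlieb groups of spheres, *Topology* 47 (2008).
* [GrM] J. Greenlees, J. P. May, Generalized Tate cohomology, *Mem. AMS* 543 (1995).
* [HM] Y. Hirato, J. Mukai, Some Toda bracket in $\pi^S_{26}(S^0)$, *Math. J. Okayama Univ.* 42 (2000).
* [K] J. Klein, On the stable Hopf invariant, arXiv:2603.07854.
* [L] W.-H. Lin, $\operatorname{Ext}_A^{4,*}(\mathbb Z/2,\mathbb Z/2)$ and $\operatorname{Ext}_A^{5,*}(\mathbb Z/2,\mathbb Z/2)$, *Topology Appl.* 155 (2008).
* [LDMA] W.-H. Lin, D. Davis, M. Mahowald, J. F. Adams, Calculation of Lin's Ext groups, *Math. Proc. Cambridge Philos. Soc.* 87 (1980).
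* [M1] M. Mahowald, The metastable homotopy of $S^n$, *Mem. AMS* 72 (1967).
* [M2] M. Mahowald, A new infinite family in ${}_2\pi_*^s$, *Topology* 16 (1977).
* [M3] M. Mahowald, The image of J in the EHP sequence, *Ann. of Math.* 116 (1982).
* [Mi] R. J. Milgram, *Unstable homotopy from the stable point of view*, Lecture Notes in Math. 368 (1974).
* [MM] T. Miyauchi, J. Mukai, Relations in the 24-th homotopy groups of spheres, arXiv:2606.12046, Theorem 1.1.
* [MMO] M. Mimura, M. Mori, N. Oda, Determination of 2-components of the 23- and 24-stems in homotopy groups of spheres, *Mem. Fac. Sci. Kyushu Univ.* 29 (1975).
* [MT] M. Mimura, H. Toda, The (n+20)-th homotopy groups of n-spheres, *J. Math. Kyoto Univ.* 3 (1963).
* [Mu] J. Mukai, Determination of the order of the P-image by Toda brackets, *Geom. Topol. Monogr.* 13 (2008), 355–383.
* [N] Y. Nomura, On the desuspension of Whitehead products, *J. London Math. Soc.* 22 (1980).
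* [O] N. Oda, Unstable homotopy groups of spheres, *Bull. Inst. Adv. Res. Fukuoka Univ.* 44 (1979).
* [T] H. Toda, *Composition methods in homotopy groups of spheres*, Princeton, 1962.
* [T2] H. Toda, Order of the identity class of a suspension space, *Ann. of Math.* 78 (1963).
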